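\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Call}{\mathit{Call}}
\newcommand{\Read}{\mathit{Read}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\Safe}{\mathrm{Safe}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\calP}{\mathcal P}
\newcommand{\calT}{\mathcal T}
\newcommand{\N}{\mathbb N}
\newcommand{\bits}{\{0,1\}}
\newcommand{\poison}{\dagger}

\title{Streaming Rewriting Games:\\ Optimal Strategies Need Not Be Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the one-pass setting for context-free games, Juliet scans a string once and decides for each symbol whether to keep it or to let an adversary rewrite it. She wins if the result lies in a regular target language. Coester, Schwentick and Schuster asked whether a game with an undominated strategy always has one that is computed by a finite automaton. We show that it need not have a computable one, even if it is non-recursive and has finitely many rules. We also determine how complex optimal strategies can be in games with finitely many rules. In the non-recursive case, an oracle suffices to compute undominated strategies for all games if and only if it has PA degree. With recursion, the sets of dominant strategies are, up to computable translations, exactly the effectively closed subsets of Baire space. Hence a game can have a dominant strategy but no hyperarithmetical one, and the existence of a dominant strategy is $\Sigma^1_1$-complete.
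\end{abstract}

\section{Introduction}

\emph{Context-free games} were introduced by Muscholl, Schwentick and Segoufin~\cite{MSS06} to model the exchange of Active XML documents. Such a document contains calls to web services in place of some of its data. The sender has to decide which calls to invoke so that the result conforms to a schema, whatever the services return. In the model, the document is a string, the services are production rules, and the schema is a regular \emph{target language}. \emph{Juliet} chooses the symbols to be rewritten and \emph{Romeo} chooses their replacements.

Abiteboul, Milo and Benjelloun~\cite{AMB05} considered documents that arrive as a stream. A \emph{one-pass strategy} handles the symbols from left to right. It must \emph{read} or \emph{call} each of them without seeing what follows. In general, no single strategy is best for all inputs: with the rule $a\to b$ and the target language $\{ab,bc\}$, Juliet can win on $ab$ or on $ac$, but not on both~\cite{AMB05}. A strategy is \emph{dominant} if it wins on every word on which any one-pass strategy wins. It is \emph{undominated} if no strategy wins on a strictly larger set of words.

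Coester, Schwentick and Schuster~\cite{CSS18} proved that undominated strategies exist in all games with the \emph{bounded depth property}, which include the non-recursive games. They also showed that in several cases finite automata are enough. Every game with prefix-free replacement languages has a \emph{regular} undominated strategy, that is, one computed by a finite automaton. A non-recursive game with a dominant strategy has a regular dominant strategy. These results suggested that optimal one-pass play might always be possible with finite memory.

\paragraph*{Contributions}
We study three questions left open in~\cite{CSS18}.
\begin{itemize}
\item If a game has an undominated strategy, does it have a regular one? Is this true at least if it has an undominated strategy that is \emph{forgetful}, in the sense that it ignores its own past calls?
\item Can one decide whether a game has a dominant strategy, or whether a given regular strategy is dominant or undominated?
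\item Can the sequence of bounds in the bounded depth property always be taken constant?
\end{itemize}
The answer to all three is no, already for \emph{finite} games, in which each symbol has finitely many replacements.

Our main result, Theorem~\ref{thm:main}, says that finding an optimal strategy is a universal search problem. Finding a path through any infinite decidable binary tree is equivalent to finding an undominated strategy in some finite non-recursive game. Finding a path through any decidable tree over $\N$ is equivalent to finding a dominant strategy in some finite game. Both statements have matching upper bounds. In particular, there is a finite non-recursive game that has a forgetful undominated strategy but no computable one, and there is a finite game that has a dominant strategy but no hyperarithmetical one.

In Section~\ref{sec:complexity} we derive the consequences for decision problems. For finite games, the existence of a dominant strategy is $\Sigma^1_1$-complete, whereas it is decidable for non-recursive games. Whether a given regular strategy is undominated is undecidable even for finite non-recursive games.

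In all games that we construct, it is decidable whether Juliet can win on a given word. The difficulty lies in winning on many words with one strategy. We do not address the further question from~\cite{CSS18} whether every game has an undominated strategy.

The proofs exploit that Juliet does not see where a replacement word ends. First, this lets Romeo conceal her position in the input, so that she can only win on inputs that are correct computations of a counter machine. Secondly, with a recursive rule Romeo can imitate an infinite input, and the requirement that plays be finite becomes a recurrence condition on her moves. Finally, dominance refers to \emph{all} input words, including those that look like half-finished plays. A separate construction makes such words either easy or impossible to win.

\paragraph*{Related work}
The closest work is~\cite{CSS18}, which builds on~\cite{AMB05} and on Coester's thesis~\cite{Coester15}. We use its results only in Theorem~\ref{thm:complexity}~(c). The first half of the proof of Theorem~\ref{thm:main}~(c) is an effective version of its compactness argument.

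Non-computable winning strategies are known in other models. Janin~\cite{Janin07} obtained them in distributed games, where several players with different observations cooperate. Finkel~\cite{Finkel16} showed that winning strategies need not be hyperarithmetical in infinite games whose winning condition is given by a nondeterministic one-counter or two-tape B\"uchi automaton. In our setting there is a single uninformed player, winning plays are finite, and the winning condition is regular. Using indistinguishable plays to compare consecutive rows of a computation is a familiar idea in games of imperfect information; see Berwanger and van den Bogaard~\cite{BB18}. Finkel's two-tape simulation of counters is similar in spirit to our use of two positions in one input word. The form of our main theorem follows Simpson's characterisation of the Medvedev degrees of tiling systems~\cite{Simpson14}.

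\section{Preliminaries}

We follow the definitions of~\cite{CSS18}. In regular expressions, $+$ denotes union and $u^{\le4}$ abbreviates $\epsilon+u+\dots+u^4$.

\paragraph*{Context-free games}
A \emph{game} $G=(\Sigma,R,T)$ has a finite alphabet $\Sigma$, a minimal DFA $T$ for its target language $L(T)$, and rules $R$ that assign to each symbol $s$ a regular \emph{replacement language} $L_s\subseteq\Sigma^+$. We write rules as $s\to L_s$ and call $s$ a \emph{function symbol} if $L_s\neq\emptyset$. The game is \emph{finite} if every $L_s$ is finite. It is \emph{non-recursive} if no symbol occurs in a word derived from it in one or more steps.

A \emph{configuration} $(\alpha,v)$ consists of a \emph{history} $\alpha$ and a \emph{remaining string} $v\in\Sigma^*$. A \emph{play} on an input word $w$ starts in $(\epsilon,w)$. In a configuration $(\alpha,sv)$, with \emph{current symbol} $s$, Juliet either \emph{reads} $s$, which leads to $(\alpha s,v)$, or \emph{calls} it. In the latter case Romeo replies with some $u\in L_s$ and the play moves to $(\alpha\hat s,uv)$. Only function symbols can be called. The \emph{output} $\natural\alpha$ is $\alpha$ with all letters $\hat s$ deleted. The play ends when the remaining string is empty, and the output at that point is its \emph{final string}. The play is \emph{winning} if it is finite and its final string is in $L(T)$. Its \emph{depth} is the maximal nesting depth of calls in it.

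\paragraph*{Strategies}
A \emph{strategy} $\sigma$ maps each pair $(\alpha,s)$ of a history and a function symbol to $\Read$ or $\Call$. Thus, if two plays of $\sigma$ show the same current symbols in their first $t$ rounds, Juliet makes the same moves in these rounds, even if the inputs differ. We use this fact constantly. The strategy $\sigma^\alpha$ is given by $\sigma^\alpha(\alpha',s)=\sigma(\alpha\alpha',s)$.

A strategy $\sigma$ \emph{wins on} $w$ if all its plays on $w$ are winning, and $W(\sigma)$ is the set of these words. A word is \emph{winnable} if some strategy wins on it. We say that $\sigma'$ \emph{dominates} $\sigma$ if $W(\sigma)\subseteq W(\sigma')$. A strategy $\sigma$ is
\begin{itemize}
\item \emph{dominant} if it wins on all winnable words;
\item \emph{weakly dominant} if, whenever $W(\sigma')\neq W(\sigma)$, the first word in shortlex order on which the two sets differ belongs to $W(\sigma)$;
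\item \emph{undominated} if there is no $\sigma'$ with $W(\sigma)\subsetneq W(\sigma')$.
\end{itemize}
Each property implies the next. In a game that has a dominant strategy, the three coincide.

A strategy is \emph{regular} if $\{\alpha s\mid\sigma(\alpha,s)=\Call\}$ is a regular language. It is \emph{forgetful} if its move depends only on the output and the current symbol. It is \emph{strongly regular} if its move depends only on the state of $T$ after the output and on the current symbol.

A sequence $(B_k)$ of natural numbers is a \emph{bounding sequence} for $G$ if, for each strategy $\sigma$ and each $k$, some strategy wins on every $w\in W(\sigma)$ of length at most $k$ with plays of depth at most $B_{|w|}$. A game has the \emph{bounded depth property} if it has a bounding sequence.

\paragraph*{Effectively closed sets}
A \emph{tree} is a prefix-closed subset of $\bits^*$ or of $\N^*$. A subset of Cantor space $\bits^\omega$ or of Baire space $\N^\omega$ is \emph{effectively closed} if it is the set of infinite paths of a decidable tree. Equivalently, it is defined by a recursively enumerable set of forbidden prefixes. We regard strategies as points of Cantor space.

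Two sets are \emph{(Medvedev) equivalent}, written $\calP\equiv\calP'$, if one oracle algorithm turns every member of $\calP$ into a member of $\calP'$ and another does the converse. In particular, both sets are empty or neither is. We need three classical facts.
\begin{enumerate}[(F1)]
\item There is a non-empty effectively closed set $\calP_{\mathrm{PA}}\subseteq\bits^\omega$ without computable members, each of whose members computes a member of every non-empty effectively closed subset of $\bits^\omega$~\cite{Scott62,JS72}. One can take the consistent completions of Peano arithmetic. An oracle has \emph{PA degree} if it computes a member of $\calP_{\mathrm{PA}}$.
\item (Kleene; see \cite[Chapter~16]{Rogers67}.) A set $D\subseteq\N$ is $\Sigma^1_1$ if and only if there are uniformly decidable trees $\calT_n\subseteq\N^*$ such that $D$ consists of those $n$ for which $\calT_n$ has an infinite path. Some decidable tree in $\N^*$ has an infinite path but no hyperarithmetical one.
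\item A non-empty subset of $\bits^\omega$ that is effectively closed relative to an oracle has a member computable from the Turing jump of that oracle, namely its leftmost member. The hyperarithmetical sets are closed under jump and Turing reducibility~\cite{Rogers67}.
\end{enumerate}

\section{The power of dominant and undominated strategies}\label{sec:main}

The following theorem is our main result.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(a)]
\item For every non-empty effectively closed set $\calP\subseteq\bits^\omega$ there is a finite non-recursive game whose set of undominated strategies is equivalent to $\calP$. This game has a forgetful undominated strategy, and all its plays have depth at most~$3$.
\item For every effectively closed set $\calP\subseteq\N^\omega$ there is a finite game whose set of dominant strategies is equivalent to $\calP$. It can be constructed from a decision procedure for a tree defining~$\calP$.
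\item Conversely, the weakly dominant strategies of a finite non-recursive game form a non-empty effectively closed subset of $\bits^\omega$. The set of dominant strategies of a finite game is equivalent to an effectively closed subset of $\N^\omega$, whose tree can be constructed from the game.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
\begin{enumerate}[(a)]
\item Some finite non-recursive game has a forgetful undominated strategy but no computable undominated strategy. An oracle computes an undominated strategy for every finite non-recursive game if and only if it has PA degree.
\item Some finite game has a dominant strategy but no hyperarithmetical undominated strategy.
\item Some finite game has the bounded depth property but no constant bounding sequence, and not even a hyperarithmetical one.
\end{enumerate}
\end{corollary}

Sections~\ref{sec:machines} and~\ref{sec:games} contain the construction common to parts (a) and (b) of the theorem. It deals with inputs that begin with a designated symbol $S$. The other inputs are handled in Section~\ref{sec:undominated} for part~(a) and in Section~\ref{sec:dominant} for part~(b). Part~(c) and the corollary are proved in Section~\ref{sec:upper}.

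\subsection{Counter machines and their traces}\label{sec:machines}

A \emph{machine} $M$ has finitely many states and $d\ge2$ counters, which are initially zero. There is an initial state and a different \emph{error state}, which is never left. In each step $M$ reads one bit. The state, the bit and the set of counters that are zero determine the next state and an increment from $\{-1,0,1\}$ for each counter. A zero counter is never decremented. We require that, after each step, counter~$1$ holds the bit just read.

Let $\Safe(M)$ be the set of sequences $X=X_1X_2\cdots\in\bits^\omega$ on which $M$ never enters the error state. Let $\Safe^\infty(M)$ consist of those members of $\Safe(M)$ that contain infinitely many ones.

\begin{lemma}\label{lem:machine}
Let $\calP$ be the set of infinite paths of a tree $\calT$, given by a decision procedure.
\begin{enumerate}[(a)]
\item If $\calT\subseteq\bits^*$, one can construct a machine $M$ with $\Safe(M)\equiv\calP$.
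\item If $\calT\subseteq\N^*$, one can construct a machine $M$ with $\Safe^\infty(M)\equiv\calP$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Counter machines can carry out any algorithm~\cite{Minsky67}. The machine stores a bit string, initially empty, and repeats the following. It tests whether the string is in $\calT$ and enters the error state if not. Otherwise it makes one \emph{query step} and then appends the bit read in that step to the string. In all steps other than query steps, reading a $1$ leads to the error state. So $\Safe(M)$ consists of the paths of $\calT$, padded with a block of zeros before each bit. The length of each block is computable from the preceding bits of the path. Hence adding and removing the padding are computable, and neither changes the number of ones.

(b) Apply this construction to the binary tree of all strings $0^{k_1}1\cdots0^{k_r}10^k$ with $k_1\cdots k_r\in\calT$. Its paths with infinitely many ones are the unary encodings of the paths of $\calT$.
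\end{proof}

A \emph{block} of \emph{value} $n$ is the word $\#c(ac)^n$, and a \emph{row} is a sequence of $d$ blocks. For a finite or infinite bit sequence $\beta$, the \emph{trace} $\tr(\beta)$ is the sequence of rows whose $t$-th row lists the counter values of $M$ after step $t$ on $\beta$. The value of the first block of a row is called the \emph{bit} of the row.

A finite automaton can check a trace approximately, as follows. It keeps a state of $M$ and remembers, for each block of the previous row, its value modulo~$6$ and whether it is zero. It starts with the initial state and a row of zeros. For each new row it checks that the bit is $0$ or $1$ and looks up the corresponding transition of $M$. It checks that the new values agree modulo~$6$ with the old values plus the prescribed increments, and it updates the state. Let $H$ be the regular set of finite sequences of rows that pass these checks. Let $H_\err\subseteq H$ be the regular set of those for which the last state is the error state. Every finite trace $\tr(\beta)$ is in $H$, and it is in $H_\err$ if and only if $M$ reaches the error state on $\beta$.

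Let $v\in H$ have block values $n_1,n_2,\dots$, and put $n_i=0$ for $i\le0$. If $v$ is not a trace, there is a first index $j$ at which $n_j-n_{j-d}$ is not the prescribed increment. Since it is congruent to that increment modulo~$6$, we have
\begin{equation}\label{eq:jump}
|n_j-n_{j-d}|\ge5\qquad\text{and}\qquad|n_i-n_{i-d}|\le1\quad\text{for all }i<j.
\end{equation}

\subsection{Two games for a machine}\label{sec:games}

Fix a machine $M$. We define two games $G_M$ and $G_M^\infty$ with the same alphabet and the same target language. The function symbols are $S,\#,a,c$. The other letters are $x,y,z,b,m,g,h$ and sixteen \emph{lock letters} $[o,r]$, where $o\in\{a,m,c,g\}$ and $r\in\bits^2$. The rules of $G_M$ are
\[
S\to x+y+y(\#c)^d+z,\qquad \#\to bca+bcaca,\qquad a\to m,\qquad c\to g.
\]
This game is finite and non-recursive, and its plays have depth at most~$3$. In $G_M^\infty$ the last rule is replaced by
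\[
c\to g+g\#ch+gach.
\]
The target language is
\[
xH+yY+zZ+K,
\]
where $Y$, $Z$ and $K$ are defined next. Put $\Gamma_y=\{a,b,c,m\}$ and $\Gamma_z=\{\#,a,c,g,h\}$.

\paragraph*{The language $Y$}
Let $Y=\bigl(bc\,(ac)^*\,mc\,(ac)^{\le4}\bigr)^*$. Calling the $\#$ of a block of value $n$ turns the block into $bc(ac)^\ell$, where Romeo chooses $\ell\in\{n+1,n+2\}$. To produce a word of $Y$, Juliet must call exactly one $a$ in each such block, and it must be among the last five.

\paragraph*{The language $Z$}
A \emph{variant} of a sequence $v$ of rows is obtained by replacing some letters $c$ by $g$. The variant $\tilde v$ replaces every $c$, except that the second letter of a row with bit $1$ remains $c$. Let $Z_0$ be the set of variants $u$ of words $v\in H$ such that
\begin{itemize}
\item $u=\tilde v$ and $v\notin H_\err$, or
\item $u\neq\tilde v$ and the first position at which they differ is the second position of a row.
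\end{itemize}
An automaton reading $u$ can recover $v$ and, with a delay of one letter, $\tilde v$. So $Z_0$ is regular. Let $Z=Z_0+\Gamma_z^*h\Gamma_z^*$.

Informally, Juliet uses the second letter of each row to guess the bit of that row. Reading it means $1$ and calling it means $0$. She is released by her first wrong guess. If all her guesses are right, $M$ must not be in the error state.

\paragraph*{The language $K$}
Cut a word $u$ into \emph{segments} at its letters $b$. The \emph{weight} of a segment is the number of letters $a$ and $m$ in it. Let $\ell(u)$ be the weight of the last segment. If $u$ contains more than $d$ letters $b$, let $\ell'(u)$ be the weight of the segment $d$ places before the last one; otherwise let $\ell'(u)=1$. Put $\sig(u)=(\ell(u)\bmod2,\ \ell'(u)\bmod 2)$. Then
\[
K=\bigl\{u\,[o,r]\ \bigm|\ u\in y\Gamma_y^*+z\Gamma_z^*,\ \text{and $u$ ends with $o$ or }\sig(u)\neq r\bigr\}
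\]
is regular. No rule produces a lock letter, so $K$ is irrelevant for inputs without lock letters. It is needed only in Section~\ref{sec:undominated}.

\medskip
A play is in \emph{mode} $x$, $y$ or $z$ once its output begins with that letter. Every replacement word begins with one of the non-function letters $x,y,z,b,m,g$, so each call leaves such a letter in the output. Comparing with the letters allowed in target words gives the following \emph{forced moves}.
\begin{quote}
In a winning play, Juliet calls nothing in mode $x$. In mode $y$ she calls every $\#$, and no $S$ or $c$. In mode $z$ she calls nothing but $c$.
\end{quote}
Let $V_M=\{S\,\tr(\beta)\mid\beta\in\bits^*\}$.

\begin{lemma}\label{lem:traces}
In both games, every winnable word that begins with $S$ belongs to $V_M$.
\end{lemma}

\begin{proof}
Let $\sigma$ win on $Sv$. No target word begins with $S$, so $\sigma$ calls it. Romeo may reply $x$, after which Juliet must read everything. Hence $v\in H$. Suppose that $v$ is not a trace, and let $n_1,n_2,\dots$ and $j$ be as in~\eqref{eq:jump}.

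We construct two plays of $\sigma$ on $Sv$. In the first, Romeo replies $y$, and the $i$-th block of the remaining string has value $n_i$. In the second, he replies $y(\#c)^d$, and the $i$-th block has value $n_{i-d}$. In both plays Juliet calls every $\#$ and reads every $c$. For $i<j$ the two values differ by at most~$1$. So Romeo can answer the $i$-th $\#$ in such a way that, in both plays, the $i$-th block becomes
\[
bc(ac)^{\max(n_i,\,n_{i-d})+1}.
\]
He answers the $j$-th $\#$ with $bca$ in both plays. The $j$-th block then has $\ell_1$ letters $a$ in one play and $\ell_2\ge\ell_1+5$ in the other.

The two plays show the same current symbols up to the end of the shorter $j$-th block, so Juliet makes the same moves up to that point. She wins the play with the shorter block, so she calls its $p$-th $a$ for some $p\le\ell_1$. She then also calls the $p$-th $a$ of the longer block, and at least five letters $a$ follow it in that block. Whatever she does with them, the final string is not in $yY$. This is a contradiction.
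\end{proof}

For $X\in\bits^\omega$ we define a forgetful strategy $\sigma_X$, computable from $X$. If the output is $u$, it makes the following calls and no others.
\begin{itemize}
\item If $u=\epsilon$, it calls $S$.
\item In mode $y$ it calls $\#$, and it calls $a$ if $\ell(u)+1=\max(1,\ell'(u)-2)$.
\item In mode $z$ it calls $c$ if $ug$ is a prefix of $z\,\widetilde{\tr(X)}$.
\end{itemize}

\begin{lemma}\label{lem:sigmaX}
Let $X\in\bits^\omega$. In the case of $G_M^\infty$, assume that $X$ contains infinitely many ones. Then $\sigma_X$ wins on $S\,\tr(\beta)$, unless $\beta$ is a prefix of $X$ on which $M$ reaches the error state.
\end{lemma}

\begin{proof}
Let $v=\tr(\beta)$. In mode $x$ the final string is $xv\in xH$.

\emph{Mode $y$.} After either reply, the block values $n_1,n_2,\dots$ of the remaining string satisfy $|n_i-n_{i-d}|\le1$, where $n_i=0$ for $i\le0$. Let $\ell_i\in\{n_i+1,n_i+2\}$ be the number of letters $a$ in the $i$-th block after its $\#$ has been called, and put $\ell_i=1$ for $i\le0$. Then $|\ell_i-\ell_{i-d}|\le2$. Therefore $p_i=\max(1,\ell_{i-d}-2)$ satisfies $p_i\le\ell_i$ and $\ell_i-p_i\le4$. In the $i$-th block, $\sigma_X$ calls exactly the $p_i$-th $a$. So the play is finite and its final string is in $yY$.

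\emph{Mode $z$.} We first show that the play is finite. This is clear if Romeo always replies $g$. Suppose that a play in $G_M^\infty$ is infinite. It contains infinitely many calls, each followed by reading $g$, so the output converges to $z\,\widetilde{\tr(X)}$. In particular, it never contains $h$. At some point Romeo gives a reply $gsch$ with $s\in\{\#,a\}$, and Juliet reads $gs$. If she then read $c$, or if Romeo replied $g$ to her call, $h$ would enter the output. So she calls this $c$, Romeo gives another reply of the same form, and so on. From that point on, no $c$ is added to the output. But $\widetilde{\tr(X)}$ contains one $c$ for each $1$ in $X$, a contradiction.

If Romeo ever gives a reply containing $h$, the final string is in $z\Gamma_z^*h\Gamma_z^*$. Otherwise it is $zu$ for a variant $u$ of $v$. If $\beta$ is a prefix of $X$, then $u=\tilde v$, and $v\notin H_\err$ by assumption. If not, let $t$ be least with $\beta_t\ne X_t$. The words $v$ and $\tr(X)$ agree up to and including the second position of row $t$, and hence so do $u$ and $\widetilde{\tr(X)}$. This position is the first one at which $\tilde v$ differs from $\widetilde{\tr(X)}$. So it is also the first one at which $\tilde v$ differs from $u$. In both cases $u\in Z_0$.
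\end{proof}

\begin{lemma}\label{lem:extract}
There is an oracle algorithm that, given a strategy $\sigma$ with $V_M\subseteq W(\sigma)$, computes a sequence $X\in\Safe(M)$. In the case of $G_M^\infty$, we have $X\in\Safe^\infty(M)$.
\end{lemma}

\begin{proof}
Call a play \emph{plain} if Romeo replies $z$ to $S$ and $g$ to every call of $c$. Given $X_1,\dots,X_{t-1}$, simulate the plain play of $\sigma$ on $S\,\tr(X_1\cdots X_{t-1})\,\#c$. This word is a prefix of a word in $V_M$, so Juliet calls $S$ and afterwards only letters $c$. Put $X_t=1$ if she reads the last $c$, and $X_t=0$ if she calls it.

Let $v_t=\tr(X_1\cdots X_t)$. We show by induction that the plain play on $Sv_t$ has final string $z\tilde v_t$ and that $v_t\notin H_\err$. This is clear for $t=0$. For $t\geq1$, the play is winning, so its final string is $zu$, where $u\in Z_0$ is a variant of $v_t$. By induction, $u$ agrees with $\tilde v_t$ on the first $t-1$ rows. By the choice of $X_t$, they also agree at the second position of row $t$. This rules out the second case in the definition of $Z_0$. Hence $u=\tilde v_t$ and $v_t\notin H_\err$. It follows that $X\in\Safe(M)$.

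Now consider $G_M^\infty$, and suppose that for some $t\ge1$ we have $X_i=0$ for all $i\ge t$. Then, in the plain plays on the words $Sv_i$, Juliet calls every $c$ from row $t$ on. Write
\[
\tr(X)=v_t\,s_1c\,s_2c\cdots\qquad\text{with }s_k\in\{\#,a\}.
\]
On the input $Sv_t$, let Romeo follow the plain play until Juliet calls the last $c$ of the input. He answers this call with $gs_1ch$, the next call with $gs_2ch$, and so on. The current symbols that Juliet sees from then on are $g,s_1,c,g,s_2,c,\dots$, exactly as in the plain plays on the longer words $Sv_i$. So she calls each new $c$ and never reaches a letter $h$. The play is infinite, which contradicts $Sv_t\in W(\sigma)$.
\end{proof}

\begin{proposition}\label{prop:core}
In both games, the winnable words that begin with $S$ are exactly the words in $V_M$. The set of strategies that win on all of $V_M$ is equivalent to $\Safe(M)$ in $G_M$, and to $\Safe^\infty(M)$ in $G_M^\infty$.
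\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sigmaX}, each word $S\,\tr(\beta)$ is won by $\sigma_X$ for $X=1^\omega$ or for $X=01^\omega$. Together with Lemma~\ref{lem:traces}, this gives the first statement. The second follows from Lemmas~\ref{lem:sigmaX} and~\ref{lem:extract}.
\end{proof}

\subsection{Undominated strategies in non-recursive games}\label{sec:undominated}

To show that $\sigma_X$ is undominated in $G_M$, we must consider the inputs that do not begin with $S$. The lock letters ensure that any change in its behaviour on these inputs gives up some word.

Call a strategy \emph{standard} if it always makes the forced moves and, in mode $y$, its move on $a$ depends only on the numbers $\ell(u)$ and $\ell'(u)$ of the current output $u$. Every $\sigma_X$ is standard.

\begin{lemma}\label{lem:lock}
Let $\sigma$ be a standard strategy for $G_M$, and let $\sigma'$ dominate $\sigma$. Then every word of $W(\sigma')$ that does not begin with $S$ belongs to $W(\sigma)$.
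\end{lemma}

\begin{proof}
Let $w$ be such a word. Since it is winnable, it begins with $x$, $y$ or $z$. It suffices to show that every play of $\sigma$ on $w$ is a play of $\sigma'$. Suppose not. Then the two strategies reach a common configuration $(\alpha,sv)$ in which they move differently. As $\sigma'$ wins on $w$, it makes the forced moves, and $\natural\alpha$ is a proper prefix of a target word. This leaves two cases:
\[
\natural\alpha\in y\Gamma_y^*\ \text{ and }\ s=a,\qquad\text{or}\qquad\natural\alpha\in z\Gamma_z^*\ \text{ and }\ s=c.
\]

The current symbol $s$ is a letter of the input or belongs to the replacement of a letter $\#$ of the input. Let $w_0$ be the prefix of $w$ that ends with this input letter. On $w_0$, both strategies can reach the history $\alpha$ with remaining string $s$. Indeed, Romeo can give the same replies as before, with one exception: if $s$ is the first $a$ of a reply $bcaca$, he replies $bca$ instead, which does not change $\alpha$.

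Let $o$ and $o'$ be the letters that $\sigma$ and $\sigma'$ then output for $s$. The set $\{o,o'\}$ is $\{a,m\}$ or $\{c,g\}$, so $\natural\alpha\,o$ and $\natural\alpha\,o'$ have the same value $r$ of $\sig$. On the word $w_0\,[o,r]$, the strategy $\sigma'$ has a play with final string $\natural\alpha\,o'\,[o,r]$, which is not a target word. We show that $\sigma$ wins on $w_0\,[o,r]$. This contradicts $W(\sigma)\subseteq W(\sigma')$.

In mode $z$, the strategy $\sigma$ calls only $c$, so Romeo has no choices. The only play ends with $\natural\alpha\,o\,[o,r]\in K$.

In mode $y$, we have $w_0\in y(\Gamma_y\cup\{\#\})^*$, since any other letter would have been read and would occur in $\natural\alpha$. Moreover, $w_0$ ends with $a$ or $\#$. So each play of $\sigma$ on $w_0$ has a final string $u\in y\Gamma_y^*$, and the last function symbol in the play is an $a$ that yields the last letter of $u$. One of these final strings is $\natural\alpha\,o$. All of them have the same number of segments, and the weights of corresponding segments differ by at most~$1$. Hence $\sig(u)=r$ implies
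\[
\ell(u)=\ell(\natural\alpha\,o)\qquad\text{and}\qquad\ell'(u)=\ell'(\natural\alpha\,o).
\]
In that case $\sigma$, being standard, makes the same move on the last $a$ in both plays, and $u$ ends with $o$. So $u\,[o,r]\in K$, whether or not $\sig(u)=r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(a)]
Take $M$ with $\Safe(M)\equiv\calP$ from Lemma~\ref{lem:machine}, and consider $G_M$.

Let $X\in\Safe(M)$. By Lemmas~\ref{lem:traces} and~\ref{lem:sigmaX}, $\sigma_X$ wins on all winnable words that begin with $S$. By Lemma~\ref{lem:lock}, it is therefore undominated. It is also forgetful and computable from $X$.

Conversely, let $\sigma$ be undominated, and pick any $X\in\Safe(M)$. Juliet can play $\sigma_X$ if the first symbol of the input is $S$, and $\sigma$ otherwise. By Lemma~\ref{lem:traces}, this strategy has the winning set $W(\sigma)\cup V_M$. Since $\sigma$ is undominated, $V_M\subseteq W(\sigma)$. Now Lemma~\ref{lem:extract} computes a member of $\Safe(M)$ from $\sigma$.
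\end{proof}

\subsection{Dominant strategies}\label{sec:dominant}

The games above have no dominant strategy, because inputs that begin with $y$ or $z$ conflict with one another. The next proposition removes all conflicts that involve inputs not beginning with $S$.

\begin{proposition}\label{prop:wrapper}
Let $G=(\Sigma,R,T)$ be a finite game in which no replacement word begins with the letter $S\in\Sigma$. Let $V$ be the set of winnable words of $G$ that begin with $S$. One can construct a finite game $G'$ whose set of dominant strategies is equivalent to the set of strategies for $G$ that win on all of $V$.
\end{proposition}

The alphabet $\Sigma'$ of $G'$ extends $\Sigma$ by function symbols $A,C_1,C_2,E$ and non-function letters $e_1,e_2,\gamma_1,\gamma_2,\poison$. The rules are those of $G$ together with
\[
A\to AC_1C_2E,\qquad E\to e_1+e_2,\qquad C_1\to\gamma_1+\gamma_1C_2E{\poison},\qquad C_2\to\gamma_2+\gamma_2E{\poison}.
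\]
We call $\gamma_1$ and $\gamma_2$ the \emph{short} replies. Let $U=C_1C_2E$ and $I=e_1+e_2$, and let $N$ be the set of words over $\Sigma'$ that do not begin with $\poison$. Put
\begin{align*}
P_1&=\gamma_1C_2+\gamma_1C_2E{\poison}C_2, & O_1&=S\Sigma^*,\\
P_2&=C_1\gamma_2+C_1\gamma_2E{\poison}, & O_2&=L(T).
\end{align*}
Thus $P_j$ is the set of results of calling $C_j$ in the word $C_1C_2$. The target language of $G'$ is
\[
\bigcup_{j=1,2}AC_1C_2\,e_j\,(P_jE)^*\,(O_j+P_j\,I\,N).
\]

The idea is as follows. By calling $A$, Juliet obtains a letter $E$, and by calling $E$ she lets Romeo choose between two tests. The first test checks that the actual input begins with $S$, and the second is the game $G$. An input that brings its own letter from $I$ is won immediately, because the output then contains two such letters. Juliet cannot create a second one herself, since any later $E$ might be followed by $\poison$.

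For a strategy $\sigma$ for $G$, define a strategy $\sigma^+$ for $G'$. It calls the initial $A$ once, reads $AC_1C_2$, calls $E$, and reads Romeo's reply $e_j$. Until a letter from $\Sigma$ or $I$ appears, it then calls every $C_j$ and reads everything else. If this letter is from $\Sigma$ and $j=2$, it plays as $\sigma$ from that letter on. Otherwise it reads everything from that letter on. Moves not specified by this description are $\Read$. The strategy $\sigma^+$ is computable from $\sigma$, and it is regular if $\sigma$ is.

\begin{lemma}\label{lem:wrapper}
The winnable words of $G'$ are those in $AU^*(V+C_1C_2IN)$. For each strategy $\sigma$ for $G$,
\[
W(\sigma^+)=AU^*\bigl((W(\sigma)\cap V)+C_1C_2IN\bigr).
\]
\end{lemma}

\begin{proof}
On an input $AU^kv$, the strategy $\sigma^+$ reaches the remaining string $v$ with an output in $AC_1C_2e_j(P_jE)^k$. If $v\in C_1C_2IN$, it continues with a word in $P_jIN$ and wins. If $v\in V$, it wins for $j=1$, and it wins all plays with $j=2$ if and only if $v\in W(\sigma)$. So it remains to show that every winnable word lies in $AU^*(V+C_1C_2IN)$.

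We use two observations. First, if the current symbol in a finite play is $s$, then the next output letter is $s$ itself, except in three cases: for $s=E$ it may be in $I$, for $s=C_j$ it may be $\gamma_j$, and for $s\in\Sigma$ it may be any letter of $\Sigma\setminus\{S\}$. Secondly,
\begin{equation}\label{eq:poison}
\text{in a target word, neither of the first two letters from $I$ is directly followed by }\poison.
\end{equation}

Let $\sigma'$ win on $w$. Then $w$ begins with $A$. Write $w=AU^kv$ with $k$ maximal. Juliet calls $A$ some number $n\ge0$ of times and then reads it, leaving $U^{n+k}v$. The next three output letters must form a word in $C_1C_2I$.

Suppose that $n+k=0$. Then $v$ begins with $C_1C_2$ followed by $E$ or a letter from $I$. The maximality of $k$ excludes $E$. By~\eqref{eq:poison}, $v\in C_1C_2IN$.

Now suppose that $n+k\ge1$. Juliet reads $C_1C_2$ and calls $E$, and Romeo chooses $e_1$ or $e_2$. From the definition of the target language we get, for all $i\geq 0$:
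\begin{enumerate}[(1)]
\item After $AC_1C_2e_1(\gamma_1C_2E)^i$, the rest of a target word begins with $S$, with ${\poison}C_2$, or with a word in $\gamma_1C_2(E+I)$.
\item After $AC_1C_2e_2(C_1\gamma_2E)^i$, the rest of a target word lies in $L(T)$, or it begins with a word in ${\poison}(E+I)$ or in $C_1\gamma_2(E+I)$.
\end{enumerate}

Let Romeo always give short replies. We claim that each further copy of $U$ is turned into $\gamma_1C_2E$ if he chose $e_1$, and into $C_1\gamma_2E$ if he chose $e_2$. Assume this for the earlier copies. By (1) and (2), Juliet must call $C_j$ and read the other letter of $C_1C_2$. When she then sees $E$, her history is the same as if Romeo had given the long reply to $C_j$. In that case the $E$ would be followed by $\poison$, and calling it would lose by~\eqref{eq:poison}. So she reads $E$, which proves the claim.

Hence, for each choice of $e_j$, some play of $\sigma'$ reaches the remaining string $v$ with an output as in (1) or (2), respectively. By (1), with Romeo still giving short replies, $v$ begins with $S$, with ${\poison}C_2$, with $\gamma_1$, or with a word in $C_1C_2(E+I)$. By (2), it begins neither with ${\poison}C_2$ nor with $\gamma_1$. If it begins with a word in $C_1C_2(E+I)$, then $v\in C_1C_2IN$, by the maximality of $k$ and~\eqref{eq:poison}.

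Finally, let $v$ begin with $S$. Let $\alpha$ be the history with which $v$ is reached after the reply $e_2$. The next output letter is in $\Sigma$. So by (2), in every continuation of the play, the output produced from $v$ lies in $L(T)\subseteq\Sigma^*$. A letter outside $\Sigma$ can only be rewritten to letters outside $\Sigma$, so $v\in\Sigma^*$. Therefore
\begin{equation}\label{eq:sub}
(\sigma')^\alpha\text{ wins on }v\text{ in }G,
\end{equation}
and $v\in V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wrapper}]
If $\sigma$ wins on all of $V$, then $\sigma^+$ is dominant by Lemma~\ref{lem:wrapper}.

Conversely, let $\sigma'$ be dominant in $G'$. Consider its play on $AU$ in which Romeo replies $e_2$ to $E$ and otherwise gives short replies. This play is finite, because $\sigma'$ wins on $AUC_1C_2e_1$. So its final history $\alpha$ can be computed from $\sigma'$. For each $v\in V$, the strategy $\sigma'$ wins on $AUv$, and $\alpha$ is the history in~\eqref{eq:sub}. Hence $(\sigma')^\alpha$ wins on all of $V$ in $G$.
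\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(b)]
Take $M$ with $\Safe^\infty(M)\equiv\calP$ from Lemma~\ref{lem:machine}, and apply Proposition~\ref{prop:wrapper} to $G_M^\infty$. By Proposition~\ref{prop:core}, the set of dominant strategies of the resulting game is equivalent to $\Safe^\infty(M)$. All constructions involved are effective.
\end{proof}

\subsection{Upper bounds and consequences}\label{sec:upper}

In a finite game, Romeo has finitely many replies to each call. By K\"onig's lemma, $\sigma$ wins on $w$ if and only if there is a $t$ such that it wins all plays on $w$ within $t$ moves. For given $w$ and $t$, this is decided by a computable finite part of $\sigma$. In particular, the set of winnable words is recursively enumerable. If $\lambda$ bounds the lengths of the replacement words, a play of depth at most $B$ on $w$ has at most $|w|(\lambda+1)^B$ moves.

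\begin{proof}[Proof of Theorem~\ref{thm:main}~(c)]
In a finite non-recursive game, all plays have depth at most $|\Sigma|$. So it is decidable whether a given finite set of words is won by a single strategy. Go through $\Sigma^*$ in shortlex order, and put a word into $L$ if some strategy wins on it and on all words put into $L$ before. The language $L$ is decidable. The strategies that win on all of $L$ form an effectively closed set, which is non-empty by compactness. By construction, if $W(\sigma)\ne L$, the first word on which the two sets differ belongs to $L$. So these strategies are exactly the weakly dominant ones.

For an arbitrary finite game, consider the pairs $(\sigma,f)$ of a strategy and a function $f\colon\Sigma^*\times\N\to\N$ that satisfy the following condition for all $w$ and $t$: if some strategy wins on $w$ within $t$ moves, then $\sigma$ wins on $w$ within $f(w,t)$ moves. Each instance of the condition is decided by a computable finite part of $(\sigma,f)$. So these pairs form an effectively closed subset of $\N^\omega$, uniformly in the game. The first component of such a pair is dominant. Conversely, from a dominant $\sigma$ one computes a suitable $f$ by searching for each value.
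\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) Apply Theorem~\ref{thm:main}~(a) to $\calP_{\mathrm{PA}}$. Every undominated strategy of the resulting game has PA degree and so is not computable. Conversely, by Theorem~\ref{thm:main}~(c) and (F1), an oracle of PA degree computes a weakly dominant strategy for each finite non-recursive game.

(b) Apply Theorem~\ref{thm:main}~(b) to a decidable tree that has an infinite path but no hyperarithmetical one. The resulting game has a dominant strategy, so all its undominated strategies are dominant. Each of them computes a path of the tree.

(c) Take the game from (b) and a dominant strategy $\sigma$ for it. For each $k$, this strategy has finitely many plays on winnable words of length $k$. Any bounds on their depths form a bounding sequence.

Now let $(B_k)$ be any bounding sequence. Let $\mathcal C_k$ be the set of strategies that win on each winnable word $w$ of length at most $k$ within $|w|(\lambda+1)^{B_{|w|}}$ moves. The sets $\mathcal C_k$ are closed and decreasing. They are non-empty, by the definition of a bounding sequence applied to $\sigma$. Their intersection is therefore non-empty. It consists of dominant strategies and is effectively closed relative to $(B_k)$. If $(B_k)$ were hyperarithmetical, (F3) would give a hyperarithmetical dominant strategy, contradicting (b).
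\end{proof}

\section{Complexity results for optimal strategies}\label{sec:complexity}

The problem \textsc{ExistsDominant} asks whether a given game has a dominant strategy. The problems \textsc{IsDominant}, \textsc{IsWeaklyDominant} and \textsc{IsUndominated} take a game and an automaton for a regular strategy, and ask whether the strategy has the respective property.

\begin{theorem}\label{thm:complexity}
\begin{enumerate}[(a)]
\item \textsc{ExistsDominant} is $\Sigma^1_1$-complete for finite games.
\item \textsc{IsDominant} and \textsc{IsWeaklyDominant} are undecidable for finite games. \textsc{IsUndominated} is undecidable even for finite non-recursive games.
\item \textsc{ExistsDominant} and \textsc{IsDominant} are decidable for non-recursive games.
\end{enumerate}
\end{theorem}

Part~(a) follows at once from Theorem~\ref{thm:main}~(b),~(c) and (F2).

\begin{proof}[Proof of Theorem~\ref{thm:complexity}~(b)]
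It is undecidable whether a machine $M$ can reach its error state~\cite{Minsky67}. Let $G$ be obtained from $G_M$ by replacing $xH$ with $xH_\err$ in the target language, and let $V$ be the set of its winnable words that begin with $S$.

The proof of Lemma~\ref{lem:traces} shows that each word of $V$ has the form $S\,\tr(\beta)$, where $M$ reaches the error state on $\beta$. Conversely, such a $\beta$ is non-empty, and the proof of Lemma~\ref{lem:sigmaX} shows that $\sigma_X$ wins on $S\,\tr(\beta)$ whenever $X_1\ne\beta_1$. So $V\neq\emptyset$ if and only if $M$ can reach its error state. Lemma~\ref{lem:lock} holds for $G$ with the same proof.

Let $\rho$ be the strategy that calls $\#$ in mode $y$ and makes no other calls. It is regular and standard, and it wins on no word that begins with $S$. If $V=\emptyset$, then $\rho$ is undominated by Lemma~\ref{lem:lock}. If $V\ne\emptyset$, Juliet wins on strictly more words by switching to a suitable $\sigma_X$ on inputs that begin with $S$. This proves the claim for \textsc{IsUndominated}.

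Now pass to the game $G'$ of Section~\ref{sec:dominant} and the regular strategy $\rho^+$. By Lemma~\ref{lem:wrapper}, $\rho^+$ is dominant if $V=\emptyset$. Otherwise $W(\rho^+)\subsetneq W(\sigma_X^+)$ for a suitable $X$, so $\rho^+$ is not even undominated. This proves the other two claims.
\end{proof}

Part~(c) is a consequence of two results of Coester, Schwentick and Schuster. A non-recursive game with a dominant strategy has a strongly regular dominant strategy \cite[Theorem~3.2~(d)]{CSS18}. The winning set of a regular strategy is effectively regular \cite[Proposition~4.6]{CSS18}.

\begin{proof}[Proof of Theorem~\ref{thm:complexity}~(c)]
Call $W\subseteq\Sigma^*$ \emph{saturated} if $L(T)\subseteq W$ and, for all words $u,v$ and function symbols $s$, the inclusion $uL_sv\subseteq W$ implies $usv\in W$. We claim that, in a non-recursive game, a strategy $\sigma$ is dominant if and only if $W(\sigma)$ is saturated.

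Suppose that $W(\sigma)$ is saturated and that $\sigma'$ wins on $w$. The plays of $\sigma'$ on $w$ form a well-founded tree. By induction from the leaves, $(\natural\alpha)v\in W(\sigma)$ for every configuration $(\alpha,v)$ in this tree. At the root we get $w\in W(\sigma)$.

Conversely, let $\sigma$ be dominant and $W=W(\sigma)$. We may assume that $\sigma$ is strongly regular, and hence forgetful. Clearly $L(T)\subseteq W$. For a word $u$, let $F(u)$ be the set of final strings of the plays of $\sigma$ on $u$; all these plays are finite. By forgetfulness, $\sigma$ makes no calls on any input $u'\in F(u)$, and for all $v'$ we have $uv'\in W$ if and only if $F(u)v'\subseteq W$. Now let $uL_sv\subseteq W$ and $u'\in F(u)$. Then $u'L_sv\subseteq W$. So Juliet wins on $u'sv$ by reading $u'$, calling $s$ and continuing as $\sigma$. By dominance, $u'sv\in W$. As this holds for all $u'\in F(u)$, we get $usv\in W$, which proves the claim.

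Given a DFA for $W$, saturation is decidable. Besides $L(T)\subseteq W$, one checks for each reachable state $q$ and function symbol $s$ that every word accepted from all states reachable from $q$ by words of $L_s$ is also accepted from the $s$-successor of $q$. So \textsc{IsDominant} is decidable. For \textsc{ExistsDominant}, test each of the finitely many strongly regular strategies.
\end{proof}

\section{Conclusion and open questions}

The existence of an optimal one-pass strategy does not imply that one can be implemented, by an automaton or by any algorithm. This holds even with finitely many rules, no recursion and calls nested at most three deep. The contrast with prefix-free games is sharp. In $G_M$, prefix-freeness fails only for the two pairs of replacement words $y$, $y(\#c)^d$ and $bca$, $bcaca$. If an end marker is appended to all replacement words, the resulting game has a regular weakly dominant strategy by \cite[Theorem~3.2~(b)]{CSS18}. For streaming applications, marking the end of each service reply can thus make the difference between finite memory and non-computability.

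Several questions remain. Do finite games whose plays have depth at most $1$ or at most $2$ always have computable undominated strategies? Our upper bounds use that the games are finite: what is the exact complexity of \textsc{ExistsDominant} for arbitrary regular replacement languages? Finally, the strategies $\sigma^+$ are not forgetful, since they remember having called $A$. Does a forgetful dominant strategy always imply one that is both forgetful and regular?

\begin{thebibliography}{99}

\bibitem{AMB05}
S.~Abiteboul, T.~Milo, and O.~Benjelloun.
Regular rewriting of active XML and unambiguity.
In \emph{Proc.\ PODS}, 2005.

\bibitem{BB18}
D.~Berwanger and M.~van den Bogaard.
Consensus game acceptors and iterated transductions.
\emph{International Journal of Foundations of Computer Science}, 29, 2018. arXiv:1501.07131.

\bibitem{Coester15}
C.~Coester.
\emph{One-Pass Strategies for Context-Free Games}.
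Master's thesis, TU Dortmund, 2015.

\bibitem{CSS18}
C.~Coester, T.~Schwentick, and M.~Schuster.
Streaming rewriting games: winning strategies and complexity.
arXiv:1804.10292, 2018.

\bibitem{Finkel16}
O.~Finkel.
Infinite games specified by 2-tape automata.
\emph{Annals of Pure and Applied Logic}, 167, 2016. arXiv:1312.3797.

\bibitem{Janin07}
D.~Janin.
On the (high) undecidability of distributed synthesis problems.
In \emph{Proc.\ SOFSEM}, 2007.

\bibitem{JS72}
C.~G. Jockusch and R.~I. Soare.
$\Pi^0_1$ classes and degrees of theories.
\emph{Transactions of the American Mathematical Society}, 173:33--56, 1972.

\bibitem{Minsky67}
M.~L. Minsky.
\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem{MSS06}
A.~Muscholl, T.~Schwentick, and L.~Segoufin.
Active context-free games.
\emph{Theory of Computing Systems}, 39(1):237--276, 2006.

\bibitem{Rogers67}
H.~Rogers.
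\emph{Theory of Recursive Functions and Effective Computability}.
McGraw-Hill, 1967.

\bibitem{Scott62}
D.~Scott.
Algebras of sets binumerable in complete extensions of arithmetic.
In \emph{Recursive Function Theory}, Proc.\ Sympos.\ Pure Math.~5, pages 117--121. AMS, 1962.

\bibitem{Simpson14}
S.~G. Simpson.
Medvedev degrees of two-dimensional subshifts of finite type.
\emph{Ergodic Theory and Dynamical Systems}, 34, 2014.

\end{thebibliography}

\end{document}
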